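# A short proof of the Peligrad–Wu central limit theorem for Fourier transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peligrad and Wu proved that the Fourier transform of a regular, stationary, ergodic, square-integrable sequence is asymptotically Gaussian at almost every frequency. We prove the full theorem in about a page. Instead of constructing a limiting martingale at each frequency, we approximate the process by a finite sum of bounded martingale differences before the frequency is chosen. The scalar Fejér–Lebesgue theorem then controls the variance, the approximation error and the oscillating part of the quadratic variation. We use neither Carleson's theorem, nor a representation of the spectral density, nor the general martingale central limit theorem.

## 1. The theorem and its earlier proofs

Let $\lambda$ be normalized Lebesgue measure on $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\|\cdot\|$ be the norm of $L^2(P)$.

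**Theorem** (Peligrad and Wu [PW, Theorem 2.1]). *Let $(X_k)_{k\in\mathbb Z}$ be a real stationary ergodic sequence with $EX_0^2<\infty$, adapted to a filtration $(\mathcal F_k)$. Assume that*
$$E(X_0\mid\mathcal F_{-\infty})=0,\qquad\text{where }\mathcal F_{-\infty}=\textstyle\bigcap_k\mathcal F_k. \tag{1}$$
*Put $S_n(\theta)=\sum_{k=1}^n e^{ik\theta}X_k$. There is an integrable function $g$ such that, for almost every $\theta$,*
$$\frac1nE|S_n(\theta)|^2\to g(\theta)
\qquad\text{and}\qquad
\frac1{\sqrt n}\bigl(\operatorname{Re}S_n(\theta),\operatorname{Im}S_n(\theta)\bigr)\Rightarrow(N_1,N_2),$$
*where $N_1,N_2$ are independent centered normal variables with variance $g(\theta)/2$.*

### Earlier proofs

Wu [W] proved the central limit theorem (CLT) under the stronger hypothesis $\sum_n n^{-1}\|E(X_n\mid\mathcal F_0)\|^2<\infty$.

Peligrad and Wu [PW] construct the martingale difference
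$$\sum_{j\ge0}e^{ij\theta}\bigl(E(X_j\mid\mathcal F_0)-E(X_j\mid\mathcal F_{-1})\bigr) \tag{2}$$
using Carleson's theorem and the Hunt–Young maximal inequality. They identify its variance with the spectral density and deduce a martingale approximation from the Fejér–Lebesgue theorem. They finish with the martingale CLT and a law of large numbers from [W].

The simplest earlier proof I know of is due to Cohen and Conze [CC1], who removed Carleson's theorem, working in the framework of $K$-systems. I follow their account of the approximation step in [CC2, §1.2]. They expand $f=X_0$ in an orthonormal basis $(\psi_j\circ T^k)$ given by the Lebesgue spectrum property. The coefficients define functions $\gamma_j\in L^2(\mathbb T)$, and (2) is replaced by $M_\theta f=\sum_j\gamma_j(\theta)\psi_j$. They compute the spectral density of $f-M_\theta f$, apply Fejér–Lebesgue to $\gamma_j$, $|\gamma_j|^2$ and $\sum_j|\gamma_j|^2$, and estimate the tail in $j$. It then remains to prove a CLT for the rotated sums of the square-integrable martingale difference $M_\theta f$.

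Later extensions also go through an $L^2$ martingale approximation and a general martingale CLT. These include Peligrad and Zhang [PZ] for random fields and Björklund [B] for random measures.

### What is new

The contribution is the proof. In the arguments above, the martingale difference depends on $\theta$, so an almost-everywhere theorem cannot be applied to it directly at that same $\theta$. It is also only square integrable. Here the almost-everywhere theorem is applied only to countably many variables that **do not depend on $\theta$**, and all martingale differences are **bounded**. This removes four steps.

| Step in earlier proofs | Replacement here |
|---|---|
| Construct (2) or $M_\theta f$ | A finite telescoping sum |
| Compute spectral densities and prove an $o(\sqrt n)$ approximation | Lemma 1 for the remainder, and Fatou's lemma |
| Prove a rotated law of large numbers for a $\theta$-dependent $L^1$ variable | Lemma 1 again |
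| Invoke the CLT for square-integrable martingales | The product identity of Lemma 2 |

Both lemmas are classical, and Lemma 1 rests on a theorem that [PW] and [CC1] already need. Lemma 2 is the product argument of Salem and Zygmund [SZ], used for martingales by McLeish [M]. Approximating by a sequence of martingales goes back to Gordin [G], whose method Rootzén [Ro] applied to periodograms. Partial sums of (2) appear in [PZ] as a step towards approximation by the full series.

The outside results we use are Herglotz's theorem, the Fejér–Lebesgue theorem (proved in the appendix), the mean ergodic theorem, $L^2$ convergence of reverse martingales, and Lévy's continuity theorem.

## 2. Notation and two lemmas

By the tower property, (1) remains true when $\mathcal F_k$ is replaced by $\sigma(X_j:j\le k)$. So we may work on $\mathbb R^{\mathbb Z}$ with this filtration and the ergodic shift $T$. Write
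$$X=X_0,\qquad UY=Y\circ T,\qquad E_k=E(\,\cdot\mid\mathcal F_k),\qquad S_n^\theta Y=\sum_{k=1}^ne^{ik\theta}U^kY .$$
Then $U^jE_k=E_{k+j}U^j$ and $S_n(\theta)=S_n^\theta X$.

Let $\mathcal D$ be the complex vector space of bounded $\mathcal F_0$-measurable variables $D$ with $E_{-1}D=0$. For $D\in\mathcal D$, the variables $U^kD$ are martingale differences, so $\|S_n^\theta D\|=\sqrt n\,\|D\|$.

**Lemma 1.** *For every $Y\in L^2(P)$, the limit*
$$\sigma_Y(\theta)=\lim_{n\to\infty}n^{-1/2}\|S_n^\theta Y\|$$
*exists and is finite for almost every $\theta$, and $\int\sigma_Y^2\,d\lambda\le\|Y\|^2$.*

*Proof.* By Herglotz's theorem, $E(\overline Y\,U^kY)=\int e^{-ikt}\,d\mu(t)$ for a positive measure $\mu$ of mass $\|Y\|^2$. Hence
$$\frac1n\|S_n^\theta Y\|^2=\int K_n(\theta-t)\,d\mu(t),\qquad K_n(t)=\frac1n\Bigl|\sum_{k=1}^ne^{ikt}\Bigr|^2 .$$
By the Fejér–Lebesgue theorem, this converges almost everywhere to the density of the absolutely continuous part of $\mu$. That density has integral at most $\|Y\|^2$. ∎

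**Lemma 2.** *Let $(\xi_k)$ be real martingale differences with $|\xi_k|\le C$, and put $W_n=n^{-1/2}\sum_{k=1}^n\xi_k$. If $Q_n=n^{-1}\sum_{k=1}^n\xi_k^2$ converges in probability to a constant $v$, then $Ee^{iW_n}\to e^{-v/2}$.*

*Proof.* Successive conditioning and the expansion $\log(1+ix)=ix+x^2/2+O(|x|^3)$ give
$$1=E\prod_{k=1}^n\Bigl(1+\frac{i\xi_k}{\sqrt n}\Bigr)=E\Bigl[e^{iW_n}\,e^{Q_n/2+O(C^3/\sqrt n)}\Bigr].$$
The last factor is uniformly bounded and converges to $e^{v/2}$ in probability, hence in $L^1$. ∎

## 3. Proof of the theorem

Lemma 1 gives the first assertion, with $g=\sigma_X^2$. For $z\in\mathbb C$, put
$$\Delta(\theta,z)=\limsup_{n\to\infty}\Bigl|E\exp\Bigl(\frac{i\operatorname{Re}(zS_n^\theta X)}{\sqrt n}\Bigr)-\exp\Bigl(-\frac{|z|^2g(\theta)}4\Bigr)\Bigr| .$$
By Lévy's continuity theorem, it suffices to show that for almost every $\theta$ we have $\Delta(\theta,z)=0$ for all $z$.

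**Step 1: decompose $X$.** Fix $m\ge1$. Let $B=X\mathbf 1_{\{|X|\le m\}}$ and
$$d_j=U^j(E_{-j}B-E_{-j-1}B)\in\mathcal D,\qquad 0\le j<m .$$
Telescoping gives
$$X=\sum_{j=0}^{m-1}U^{-j}d_j+R_m,\qquad R_m=X-B+E_{-m}B. \tag{3}$$
By (1) and reverse martingale convergence,
$$\|R_m\|\le2\|X\mathbf 1_{\{|X|>m\}}\|+\|E_{-m}X\|\to0\qquad(m\to\infty). \tag{4}$$

In Steps 2 and 3, keep $m$ fixed, and fix a frequency $\theta$ at which the limits
$$\sigma_X(\theta),\qquad\sigma_{R_m}(\theta),\qquad\sigma_{d_jd_l}(2\theta)\quad(0\le j,l<m)$$
exist and are finite. Almost every $\theta$ qualifies, by Lemma 1 and because $\theta\mapsto2\theta$ preserves $\lambda$.

**Step 2: pass to a martingale.** Let $D=\sum_{j=0}^{m-1}e^{ij\theta}d_j\in\mathcal D$. The sums $S_n^\theta U^{-j}d_j$ and $e^{ij\theta}S_n^\theta d_j$ agree except for at most $2j$ boundary terms. So (3) gives $S_n^\theta X=S_n^\theta D+S_n^\theta R_m+O(1)$, with an error bounded uniformly in $n$. Therefore
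$$n^{-1/2}\|S_n^\theta X-S_n^\theta D\|\to\sigma_{R_m}(\theta). \tag{5}$$
Since $\|S_n^\theta D\|=\sqrt n\,\|D\|$, the triangle inequality yields
$$\bigl|\sigma_X(\theta)-\|D\|\bigr|\le\sigma_{R_m}(\theta). \tag{6}$$

**Step 3: the martingale is asymptotically Gaussian.** For $z\in\mathbb C$, the variables $\xi_k=\operatorname{Re}(ze^{ik\theta}U^kD)$ are uniformly bounded martingale differences. Since $2(\operatorname{Re}w)^2=|w|^2+\operatorname{Re}(w^2)$,
$$\frac1n\sum_{k=1}^n\xi_k^2=\frac{|z|^2}{2n}\sum_{k=1}^nU^k|D|^2+\operatorname{Re}\Bigl(\frac{z^2}{2n}\sum_{j,l=0}^{m-1}e^{i(j+l)\theta}\,S_n^{2\theta}(d_jd_l)\Bigr).$$
The first term tends to $|z|^2\|D\|^2/2$ in $L^2$, by the mean ergodic theorem. The second has norm $O(n^{-1/2})$, by the choice of $\theta$. Lemma 2 gives
$$E\exp\Bigl(\frac{i\operatorname{Re}(zS_n^\theta D)}{\sqrt n}\Bigr)\to\exp\Bigl(-\frac{|z|^2\|D\|^2}4\Bigr). \tag{7}$$

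**Step 4: let $m\to\infty$.** The maps $w\mapsto e^{i\operatorname{Re}(zw)}$ on $\mathbb C$ and $s\mapsto e^{-|z|^2s^2/4}$ on $\mathbb R$ are both $|z|$-Lipschitz. Hence (5), (6) and (7) give
$$\Delta(\theta,z)\le2|z|\,\sigma_{R_m}(\theta)\qquad\text{for all }z\in\mathbb C. \tag{8}$$
Outside a countable union of null sets of frequencies, (8) holds for every $m$. By Fatou's lemma, Lemma 1 and (4),
$$\int\liminf_m\sigma_{R_m}^2\,d\lambda\le\liminf_m\|R_m\|^2=0 .$$
So $\liminf_m\sigma_{R_m}(\theta)=0$ for almost every $\theta$, and (8) gives $\Delta(\theta,z)=0$ for all $z$. ∎

## 4. Complements

The proof is complete. Items (a)–(d) show that it also gives the companion statements of [PW]. Their annealed invariance principle (Proposition 2.1) is a separate result and is not treated here.

**(a) The spectral density.** Write $D=D(\theta)$. By Parseval's identity and the orthogonality of the variables $U^{-j}d_j$,
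$$\int\|D(\theta)\|^2\,d\lambda=\sum_j\|d_j\|^2=\|X-R_m\|^2 .$$
Taking $L^2(\lambda)$ norms in (6) gives
$$\Bigl|\Bigl(\int g\,d\lambda\Bigr)^{1/2}-\|X-R_m\|\Bigr|\le\|R_m\| .$$
Hence $\int g\,d\lambda=\|X\|^2$, which is the whole mass of the spectral measure of $X$. That measure therefore has no singular part, and $g/2\pi$ is the spectral density.

**(b) The annealed CLT** [PW, Theorem 2.2]. Integrate the characteristic functions in $\theta$ and use dominated convergence. Under $\lambda\times P$, the limiting characteristic function is $\int e^{-|z|^2g(\theta)/4}\,d\lambda(\theta)$.

**(c) Several frequencies.** For almost every $(\theta_1,\dots,\theta_p)$, the variables $S_n(\theta_a)/\sqrt n$ are asymptotically independent. To see this, take
$$\xi_k=\sum_{a=1}^p\operatorname{Re}\bigl(z_ae^{ik\theta_a}U^kD(\theta_a)\bigr)$$
in Step 3. The cross terms in $n^{-1}\sum\xi_k^2$ are linear combinations of $n^{-1}S_n^{\pm\theta_a\pm\theta_b}(d_jd_l)$ with $a\ne b$. By Lemma 1, they tend to zero for almost every tuple. The bound in (8) becomes $2\sum_a|z_a|\sigma_{R_m}(\theta_a)$, and we apply Fatou's lemma on $\mathbb T^p$ to $\sum_a\sigma_{R_m}^2(\theta_a)$.

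**(d) Nonadapted sequences.** Let $T$ be an invertible ergodic transformation with an increasing filtration $\mathcal F_k=T^{-k}\mathcal F_0$. Suppose that $X\in L^2$ satisfies (1) but is only $\mathcal F_\infty$-measurable. Let $j$ range over $-m\le j<m$ in Step 1. Then $R_m=X-E_mB+E_{-m}B\to0$ in $L^2$, and the rest of the proof is unchanged.

**(e) The remaining harmonic analysis is part of the statement.** Let $f\ge0$ be even and integrable. By the Szegő–Kolmogorov criterion, the Gaussian sequence with spectral measure $(1+f)\lambda$ is a one-sided moving average of independent normal variables. It is therefore ergodic and satisfies (1). For this sequence, $E|S_n(\theta)|^2/n=1+(K_n*f)(\theta)$. So any proof of the theorem also proves that the Fejér means of every such $f$ converge almost everywhere.

## Appendix: the Fejér–Lebesgue theorem

For completeness we include the standard proof; see [Z, Chapter III].

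*Let $\mu=f\lambda+\mu_s$ be a finite positive measure on $\mathbb T$, with $\mu_s$ singular. Then $\int K_n(\theta-t)\,d\mu(t)\to f(\theta)$ for almost every $\theta$.*

*Proof.* By Lebesgue's differentiation theorem [Ru, Theorems 7.7 and 7.13], for almost every $\theta$ the function
$$h(r)=\frac1r\,\bigl|\mu-f(\theta)\lambda\bigr|\bigl(\{t:\operatorname{dist}(t,\theta)<r\}\bigr)$$
tends to $0$ as $r\downarrow0$. It is then bounded on $(0,\infty)$. We have $\int K_n\,d\lambda=1$ and, for $|t|\le\pi$,
$$K_n(t)\le\min\Bigl(n,\frac{\pi^2}{nt^2}\Bigr)=2\pi^2n\int_\pi^\infty\mathbf 1_{\{|t|<s/n\}}\,\frac{ds}{s^3}.$$
By Fubini's theorem and dominated convergence,
$$\Bigl|\int K_n(\theta-t)\,d\mu(t)-f(\theta)\Bigr|\le2\pi^2\int_\pi^\infty h(s/n)\,\frac{ds}{s^2}\to0 .\qquad∎$$
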